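\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathsf d}
\newcommand{\m}{\mathfrak m}
\newcommand{\cd}{{\sf CD}}
\newcommand{\bm}{{\sf BM}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[$\bm(K,N)$ does not imply $\cd(K,N)$]{The Brunn--Minkowski inequality does not imply the CD condition in essentially non-branching spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The curvature dimension condition $\cd(K,N)$ implies the Brunn--Minkowski inequality $\bm(K,N)$. Magnabosco, Portinale and Rossi proved the converse for weighted Riemannian manifolds and asked whether it holds in every essentially non-branching metric measure space. We show that it does not. For every $K<0$ we construct a compact essentially non-branching space which satisfies $\bm(K,N)$ for all large $N$ and fails even $\cd(K,\infty)$. It is a convex body in $\R^4$ with a reversible Finsler metric of class $C^{1,1}$ and a smooth measure.
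\end{abstract}

\maketitle

\section{Introduction}

The condition $\cd(K,N)$ of Sturm \cite{S1,S2} and Lott--Villani \cite{LV} expresses that a metric measure space has Ricci curvature at least $K$ and dimension at most $N$, through the convexity of an entropy along optimal transports. One of its first consequences \cite{S2} is the Brunn--Minkowski inequality $\bm(K,N)$, a lower bound for the measure of the set $M_t(A,B)$ of $t$-midpoints of two sets. For $K=0$ it reads
\[
\m(M_t(A,B))^{1/N}\ge(1-t)\,\m(A)^{1/N}+t\,\m(B)^{1/N}.
\]
This inequality does not mention optimal transport, and it has been expected to characterize the $\cd$ condition. Magnabosco, Portinale and Rossi \cite{MPR1} confirmed this for weighted Riemannian manifolds. They posed the extension to essentially non-branching spaces as an open problem, see also \cite{MPR2}. We solve it in the negative.

\begin{thm}[$\bm(K,N)\not\Rightarrow\cd(K,N)$]\label{main}
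There is $N_0<\infty$ such that, for every $K<0$, there is a compact essentially non-branching metric measure space $(X,\di,\m)$ which satisfies $\bm(K,N)$ for all $N\ge N_0$ and does not satisfy $\cd(K,\infty)$. In particular, it is not a $\cd(K,N)$ space for any $N$. Here $X$ is a convex body in $\R^4$, the distance comes from a reversible Finsler metric of class $C^{1,1}$, and $\m$ has a smooth positive density.
\end{thm}

\subsection*{Relations with the strong Brunn--Minkowski inequality}
The best positive result for general essentially non-branching spaces is that of \cite{MPR2}: $\cd(K,N)$ is equivalent to the \emph{strong} Brunn--Minkowski inequality, in which $M_t(A,B)$ is replaced by the support of the Wasserstein interpolation. A Lorentzian version is given in \cite{Fa}. Theorem \ref{main} shows that this strengthening is necessary. It also rules out the route to the globalization theorem \cite{CM} through the implication $\bm\Rightarrow\cd$, suggested in \cite{MPR1,MPR2}.

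The proof in \cite{MPR1}, like the proofs that $\bm$ fails in sub-Riemannian and sub-Finsler manifolds \cite{J,MR}, linearizes the midpoint map on small sets. In our space no linearization describes all the midpoints, at any scale, near the geodesics where the curvature is lowest.

\subsection*{Strategy of the proof of Theorem \ref{main}}
The main object is a time-dependent Lagrangian in the plane. Its curvature is $-\frac12$ when both components of the velocity belong to a Cantor set of positive measure, and it is at least $-\frac14$, up to small errors, otherwise. So the best $\cd$ constant is dictated by the Cantor set, while $\bm$ needs to be improved only there.

In the gaps of the Cantor set we place thin \emph{walls}, alternately vertical and horizontal. Along a wall the Lagrangian is affine on some segments, so minimizers branch and create additional midpoints. This happens only over a purely unrectifiable subset of a phase plane. An optimal transport between absolutely continuous measures cannot see such a set, but the product $A\times B$ can.

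The hardest step, Proposition \ref{plane}, shows that the additional midpoints give a definite gain for all almost extremal pairs of sets, uniformly as $t\to0$. It relies on two qualitative stability lemmas, proved by cutting sets in the spirit of Hadwiger and Ohmann \cite{HO}. The Euclidean stability theory \cite{FHT} does not apply, since our midpoint map is not linear. Finally, we turn the Lagrangian into a metric by adding a coordinate which records the action, an idea going back to Eisenhart \cite{E}.

\subsection*{Open problems}
Our construction needs $K<0$ and $N$ large, and some of its geodesics do branch. We do not know whether counterexamples exist for $K\ge0$, or among spaces with no branching at all.

\section{Preliminaries}

\subsection{Optimal transport and curvature}
Geodesics are minimizing and have constant speed. A set of geodesics on $[0,1]$ is \emph{non-branching} if two of its elements which agree on some $[0,t]$, $t>0$, coincide. A space is \emph{essentially non-branching} \cite{RS} if every optimal geodesic plan between absolutely continuous measures is concentrated on such a set. It satisfies $\cd(K,\infty)$ if any two probability measures of finite entropy $\Ent(\rho\m)=\int\rho\log\rho\,d\m$ are joined by a $W_2$-geodesic with
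\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
\]
When $\m$ is finite, $\cd(K,N)$ implies $\cd(K,\infty)$ \cite{S2}.

\subsection{Brunn--Minkowski inequality}
Let $K<0$ and $\Theta=\sup_{A\times B}\di$. The inequality $\bm(K,N)$ requires that, for nonempty Borel sets $A,B$ and $t\in(0,1)$,
\begin{equation}\label{bm}
\m(M_t(A,B))^{1/N}\ge\tau^{(1-t)}_{K,N}(\Theta)\,\m(A)^{1/N}+\tau^{(t)}_{K,N}(\Theta)\,\m(B)^{1/N}.
\end{equation}
Here $\tau^{(t)}_{K,N}(\Theta)=t^{1/N}(\sinh t\alpha/\sinh\alpha)^{1-1/N}$ with $\alpha=\Theta\sqrt{|K|/(N-1)}$, and the outer measure is used on the left. By inner regularity it suffices to consider compact sets.

We put $\beta_N(a,b)=((1-t)a^{1/N}+tb^{1/N})^N$, $\beta_\infty(a,b)=a^{1-t}b^t$ and $\beta=\beta_{10}$. These means are concave and superadditive. If $\ell=\log(b/a)$ and $20\le N\le\infty$, differentiation in $\ell$ gives
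\begin{equation}\label{means}
\log\frac{\beta}{\beta_N}\ge c\,t(1-t)\min\{\ell^2,1\},\qquad
\log\frac{\beta_N}{\beta_\infty}\le\frac CN\,t(1-t)\ell^2\quad(|\ell|\le2).
\end{equation}

\subsection{Jacobian estimates}
Consider on $\R^n$, $n\le4$, a smooth time-dependent Tonelli Lagrangian, or the energy of a complete smooth strongly convex Finsler metric. Write its Euler--Lagrange equation as $\ddot x=f(t,x,\dot x)$. We use the following standard fact, see \cite{BB,FF}, \cite[Chapters 8, 10, 11]{V} and \cite{O}. Between compactly supported absolutely continuous probability measures there is an optimal plan $\Pi$ on minimizers, whose marginals at all times have Lebesgue densities $\rho_t$. Along $\Pi$-almost every $\gamma$ one has $\rho_0(\gamma_0)=\rho_t(\gamma_t)\det Y(t)$, where $Y$ is an invertible matrix of Jacobi fields spanning a Lagrangian subspace, with $Y(0)=\mathrm{Id}$.

Given a smooth measure $\m=e^Wdx$, we set along $\gamma$
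\[
\cQ=\tr f_x+\tfrac14\tr(f_v^2)+(W\circ\gamma)'',\qquad b=\tfrac12\tr f_v+(W\circ\gamma)'.
\]
The next statement is a coordinate form of the usual Riccati argument, cf.\ \cite{O,L}.

\begin{prop}\label{jac}
Let $A,B$ be nonempty and compact, and let $M$ be the set of positions at time $t$ of the minimizers on $[0,1]$ from $A$ to $B$.
\begin{enumerate}
\item If $A,B$ have positive measure and $\Pi$ is the optimal plan between the normalized restrictions of $\m$, then
\[\log\m(M)\ge\log\beta_\infty(\m(A),\m(B))-\tfrac{t(1-t)}2\textstyle\int\max_\gamma\cQ\,d\Pi.\]
\item If $\cQ,b^2\le\Lambda\le1$, then $\m(M)\ge(1-Ct(1-t)\Lambda)\,\beta(\m(A),\m(B))$.
\end{enumerate}
\end{prop}

\begin{proof}
The matrix $U=\dot YY^{-1}$ solves $\dot U=f_x+f_vU-U^2$. In terms of the Hamiltonian, $U=H_{px}+H_{pp}S$ with $S$ symmetric, and
\[
(U-\tfrac12f_v)H_{pp}=H_{pp}SH_{pp}+\tfrac12\big(H_{px}H_{pp}+H_{pp}H_{xp}-\tfrac d{dt}H_{pp}\big)
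\]
is symmetric. So $U-\frac12f_v$ has real eigenvalues, and $J=e^{W(\gamma_t)-W(\gamma_0)}\det Y$ satisfies
\[
(\log J)''=\cQ-\tr(U-\tfrac12f_v)^2\le\cQ-\tfrac14((\log J)'-b)^2.
\]
Also $J(0)=1$, $J(1)=\m(B)/\m(A)$ and $\m(M)\ge\m(A)\int J(t)\,d\Pi$. This gives (1). In case (2) we have $(J^{1/5})''\le C\Lambda J^{1/5}$, hence
\[J(t)^{1/5}\ge(1-t)e^{-Ct\Lambda}J(0)^{1/5}+te^{-C(1-t)\Lambda}J(1)^{1/5},\]
and we conclude by the Cauchy--Schwarz inequality. Null sets are treated by passing to closed neighborhoods.
\end{proof}

\section{Brunn--Minkowski does not imply $\cd$}

Points of $\R^4$ are written $(s,x_1,x_2,z)$, and $\sigma=s+z$. The construction depends on small parameters $\eps,\vartheta$, a large parameter $\kappa$ and a small radius $r\le\min\{\vartheta,1/\kappa\}$, which will be fixed in this order. Unless stated otherwise, constants $C,c$ do not depend on them. We take
\[
X=\{|s|+|(x,z)|\le r\},\qquad \m=e^{\kappa\sigma^2/2}\,ds\,dx\,dz .
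\]

\subsection{Choice of the walls}
A level $j\ge1$ has \emph{index} $1$ if it is odd and $2$ if it is even. Inductively, the \emph{walls} of level $j$ are the closed intervals of radius $\vartheta^{3j}\eps$ centered at those points of $\vartheta^j\eps\mathbb Z\cap(-\eps,\eps)$ which have distance at least $\vartheta^j\eps$ from $\pm\eps$ and from all walls of lower level and the same index. The \emph{core} of a wall is its open middle third. The \emph{cells} of a wall of level $j$ are the components of what remains of $(-\eps,\eps)$ after removing the walls of lower level and the other index.

Let $D$ be the support of the Lebesgue measure restricted to
\[\{|u|\le\eps/4:\ \dist(u,\vartheta^j\eps\mathbb Z)\ge\vartheta^{2j}\eps\text{ for all }j\ge1\}.\]
It has positive measure, and we fix $u_*\in D$. The following facts are immediate.
\begin{itemize}
\item[(W1)] The walls of a given index and of level at most $j$, where $j$ has that index, are at distance at least $\vartheta^j\eps/2$ from each other and from $\pm\eps$. They are $4\vartheta^j\eps$-dense in $[-\eps,\eps]$.
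\item[(W2)] If $u\in D$, the walls meeting $[u-\rho,u+\rho]$ have total length at most $C\vartheta\rho$.
\end{itemize}

\begin{lem}\label{fractal}
There are closed null sets $Z_1\subset\R$ and $Z_2\subset[-\frac14,\frac14]$, with $Z_1$ $1$-periodic, and a measure on $Z_1\times Z_2$ whose image under $(\eta,v)\mapsto\eta+cv$ has density between $\frac12$ and $2$, for every $c\in[\frac12,\frac32]$.
\end{lem}

\begin{proof}
Start with the product of the Lebesgue measure and a smooth probability density on $[-\frac14,\frac14]$. Its image has density $1$. Let $\varphi\ge0$ be smooth and $1$-periodic, with mean $1$, and zero on $[0,\frac12]$. Multiply the two factors alternately by $\varphi(n_k\,\cdot)$. If the integer $n_k$ is large, the $k$-th step changes the density of the image by at most $2^{-k-2}$, uniformly in $c$, by the Riemann--Lebesgue lemma. It also removes at least a third of the support of that factor. Take a weak limit.
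\end{proof}

Fix a smooth $\psi:\R^2\to[0,1]$, periodic in $\eta$, supported in $\{|v|\le0.3\}$ and equal to $1$ exactly on $Z_1\times Z_2$. For a wall $W$ with center $v_W$ and radius $\rho_W$, put $\psi_W(\eta,v)=\psi(\eta/\rho_W,(v-v_W)/\rho_W)$ and $E_W=\{\psi_W=1\}$.

\subsection{Choice of the Hamiltonian}
Let $g(u)=\int_{u_*}^u\mathbf 1_D$ and $|s|\le\frac14$. A velocity $u+sg(u)$ is said to have \emph{label} $u$ at time $s$. A real curve is \emph{free} if its label is constant. A free curve with label $v$ has the form
\begin{equation}\label{free}
x(s)=\eta+(1+s)v+\tfrac12s^2g(v).
\end{equation}

For $i=1,2$, choose a smooth increasing function $p_i$ with $p_i(u_*)=0$ and $0\le p_i'\le1$, as follows. We require $p_i'>0$ for $|u|>\eps$ and $p_i'=1$ for $|u|\ge2\eps$. On each wall of index $i$ and level $j$, $p_i'$ is $\mathsf k_j$ times a rescaled fixed bump which is positive in the interior. Elsewhere $p_i'=0$. The numbers $\mathsf k_j>0$ decrease very fast and are chosen below. Define
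\[
L_i(s,u+sg(u))=\int_{u_*}^up_i\,(du+s\,dg).
\]
This Lagrangian is $C^{1,1}$ and strictly convex, its momentum is $p_i(u)$, and its extremals are the free curves.

Let $j$ be a level and $i$ the other index. We define a smooth function $\hat p_j$. On each cell $I$ of the walls of level $j$, it is the primitive of $p_i'$ with $\int_I\hat p_j\,dg=0$, or with $\int_I\hat p_j\,du=0$ if $dg$ vanishes on $I$. We bring it to zero in the adjacent outer thirds of the two neighboring walls, or in $\eps<|u|<2\eps$. We keep it nonpositive on the left and nonnegative on the right, and we arrange that this piece of $\hat p_j$ has $du$-integral zero. Outside the cells, it varies only in fixed compact intervals where $p_i'>0$. Thus $\|\hat p_j\|_{C^1}=O(\mathsf k_{j+1})$, with a constant depending on $j$. Set
\[T_j(s,u+sg(u))=\int_{-\infty}^u\hat p_j\,(du+s\,dg).\]
For $\mathsf k_{j+1}$ small we have:
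\begin{itemize}
\item[(T1)] $T_j\le0$, and $T_j=0$ if $|u|\ge2\eps$ or $u$ is in the core of a wall of index $i$ and level less than $j$.
\item[(T2)] $p_i-a\hat p_j$ is strictly increasing if $0\le a<1$. If $a=1$, it is constant on each cell and strictly increasing elsewhere.
\end{itemize}
The sign in (T1) holds because $T_j$ is convex on a cell and nonpositive at its ends. Along a free curve, $L_i$ and $T_j$ are affine in $s$.

Let $H_i(s,\xi_i)$ be the Legendre transform of $L_i$. Given $\xi\in\R^2$, we call a wall \emph{active} if it has the lowest level among the walls whose core contains $p_i^{-1}(\xi_i)$, where $i$ is the index of the wall. If no wall is active, we put $H^\mu=H_1+H_2$. If $W$ is active, of level $j$ and index $2$, we put for $\mu\in[0,1]$
\begin{equation}\label{H}
H^\mu(s,x,\xi)=H_2(s,\xi_2)+\sup_{w}\big[\xi_1w-L_1(s,w)+\mu\,\psi_W(\eta,v)\,T_j(s,w)\big],
\end{equation}
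where $v=p_2^{-1}(\xi_2)$ and $\eta$ is determined from $x_2$ by \eqref{free}. For index $1$ we exchange the coordinates. By (T1), these definitions match where the active wall changes. We write $H=H^1$ and denote its Legendre transform by $L$.

We now pass to $\R^4$, with covectors $(\xi_0,P)$, $P=(\xi,q)$. Let $P_*=(0,0,1)$ and
\[\cH_*(P)=\tfrac12(q-1)^2-1+|\xi|^2/(2q).\]
Fix a smooth, strongly convex, centrally symmetric body whose boundary contains the graph $\xi_0=-\cH_*(P)$ over a small neighborhood $\mathcal U$ of $P_*$, on which $|\nabla\cH_*|<\frac12$. Fix smooth cut-offs $\mu(q)$ and $\chi(P)$ with values in $[0,1]$, such that $\mu=1$ near $1$, $\chi$ is supported in $\mathcal U$, and $\chi=1$ near $\{0\}\times\operatorname{spt}\mu$. Define
\[
\cH(s,x,P)=\cH_*(P)+\chi(P)\,q\,\tilde H^{\mu(q)}(s,x,\xi/q),\qquad \tilde H^\mu=H^\mu-\tfrac12|\xi|^2 .
\]
We have $\tilde H^\mu=0$ at $\xi=0$ and $\nabla_\xi\tilde H^\mu=O(\eps)$. The function $\tilde H^0$ is convex because $p_i'\le1$ and $p_i'=0$ on $D$. So $\cH$ is strongly convex in $P$ away from the perturbations $\mu\psi_WT_j$, if $\eps$ is small. These perturbations occur only where $\chi=1$. There, by \eqref{H},
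\begin{equation}\label{cH}
\cH=\sup_w\Big[\tfrac12(q-1)^2-1+qH_2(s,\xi_2/q)+\xi_1w-qL_1(s,w)+q\mu(q)\psi_WT_j(s,w)\Big].
\end{equation}
For fixed $w$ and without its last term, the bracket is smooth and strongly convex in $(\xi_2,q)$. We choose $\mathsf k_{j+1}$, after all the data of level at most $j$, so small that the last term has the following effects, both in \eqref{cH} and in \eqref{H}.
\begin{itemize}
\item[(S1)] It preserves the strong convexity in $(\xi_2,q)$, respectively in $\xi_2$.
\item[(S2)] It changes the Legendre transform by at most $\vartheta^j$ in $C^{1,1}$.
\item[(S3)] If $w$ is the velocity of a free curve, it changes the accelerations in Hamilton's equations for $(x_2,z)$ by at most $\vartheta^{4j}\eps$, together with their first derivatives in $(x_2,\dot x_2,\dot z)$.
\end{itemize}

Thus $\cH$ and $H$ are convex. In our convex body, we replace the graph of $-\cH_*$ by that of $-\cH$, and we do the same on the opposite cap. The result is the dual unit ball of a reversible Finsler metric $F$, which we extend to a complete metric beyond $|s|\le\frac18$. Let $\di$ be its distance. Without the perturbations, $\cH$ is affine in $s$, Lipschitz and strongly convex in $P$. Together with (S2), this shows that $F$ is $C^{1,1}$ off the zero section.

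Let $e_0=\partial_s$. On a fixed cone around $e_0$, the Legendre transform gives
\begin{equation}\label{lift}
F=\dot s\,\Psi\big(\dot z/\dot s+L(s,x,\dot x/\dot s)\big),\qquad\Psi(h)=1+h+\tfrac12h^2.
\end{equation}
Since $|\cH-\cH_*|\le C\eps|\xi|$ and $\cH_*(P_*)=-1$, we also have
\begin{equation}\label{convex}
|\sigma(v)|\le F(v),\qquad\text{and}\qquad F(v)\le1,\ \sigma(v)\ge1-\eps^2\ \Longrightarrow\ |v-e_0|\le C\eps .
\end{equation}

We shall use smooth approximations. Add $\eps_n(u-u_*)$ to $p_i$, mollify $g$ at scale $\eps_n$, keep only the perturbations of level at most $n$, rebuild $\hat p_j$ from the new data, and multiply $\psi$ by $1-1/n$. If $\eps_n\to0$ fast enough, this gives smooth strongly convex $F^n$ and $L^n$ which converge locally uniformly to $F$ and $L$ and satisfy (S1)--(S3). The mollified function $g^n$ is constant on the walls of level at most $n$.

\subsection{Geodesics}
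Since $F$ is $C^{1,1}$, a geodesic has a Lipschitz covector solving the Euler--Lagrange equation. If this covector is outside the two caps, the geodesic is a straight segment. Otherwise, after reversing it if necessary, we parametrize it by $s$. It then solves Hamilton's equations for $\cH$, with a subdifferential in place of $\nabla_P\cH$. In particular $q$ is constant. If no wall is active for $\xi/q$, then $P$ is constant and determines the curve.

Suppose that $W$ is active, say of index $2$. Then it remains active and $\xi_1$ is constant. The pair $(x_2,\xi_2)$ follows the free flow plus a multiple of the Hamiltonian flow of $\psi_W$. Both preserve $\psi_W$, so $a=\mu(q)\psi_W$ is constant. The label $u$ of $\dot x_1$ solves $p_1(u)-a\hat p_j(u)=\xi_1/q$. There are two cases.
\begin{itemize}
\item If $a<1$, then $x_1$ is free by (T2), and the geodesic is determined by its initial covector.
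\item If $a=1$, we call the geodesic \emph{exceptional}. Then $d\psi_W=0$, so $x_2$ is a free curve with $(\eta,v)\in E_W$. The label of $\dot x_1$ is either constant or varies in the closure of one cell.
\end{itemize}
We call a geodesic \emph{regular} unless it is exceptional with a nonconstant label. The same description and terminology apply to the extremals of $L$, with $q=\mu=1$. All geodesics of $F^n$ and extremals of $L^n$ are regular. Their accelerations are locally uniformly bounded, so their limits are regular too.

The length element $P\cdot\nabla_P\cH-\cH$ equals $\frac12(q^2+1)+q^2\mu'(q)\psi_WT_j$ in the situation of \eqref{cH}. It is therefore constant along exceptional geodesics. Along every regular geodesic with covector in a cap, it is an affine function of $s$ with slope $O(\eps)$. Hence a geodesic $\gamma$ of length $d$ in $X$ satisfies
\begin{equation}\label{dev}
|\gamma_t-(1-t)\gamma_0-t\gamma_1|\le\begin{cases}Ct(1-t)d^2&\text{if $\gamma$ is regular},\\ Ct(1-t)\eps d&\text{if $\gamma$ is exceptional.}\end{cases}
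\end{equation}
A geodesic which is not a segment satisfies $|(\dot x,\dot z)|<|\dot s|$, so both functions $|(x,z)|\pm s$ are monotone along it. Thus, for small $r$, every geodesic of $F$ or $F^n$ with endpoints in $X$ stays in $X$.

\begin{prop}\label{enb}
The space $(X,\di,\m)$ is essentially non-branching.
\end{prop}

\begin{proof}
The geodesics which are not exceptional form a non-branching set, since $F$ is $C^1$ and the initial velocity determines the covector. We show that an optimal plan with absolutely continuous first marginal gives no mass to exceptional geodesics.

As $F^2$ is locally $C^{1,1}$, the functions $\di^2(\cdot,y)$ are uniformly semiconcave near $X$, and so is a Kantorovich potential. Its differential determines the initial covector of almost every geodesic of the plan. Outside a null set, this differential is Lipschitz on each of countably many measurable sets.

Fix one of these sets, a wall $W$ of index $2$, and $(s,x_1,z)$. On the set of those $x_2$ from which an exceptional geodesic with active wall $W$ starts, $\eta$ and $v$ are locally Lipschitz functions of $x_2$. They take values in null sets, so their approximate derivatives vanish almost everywhere. But $x_2=\eta+(1+s)v+\text{const}$ by \eqref{free}. Hence this set of $x_2$ is null. Walls of index $1$ are treated in the same way, and Fubini's theorem concludes the proof.
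\end{proof}

We next describe the midpoints of $L$. Fix $s_0\ne s_1$ in $[-\vartheta,\vartheta]$ and $t\in(0,\frac12]$. Put $\Delta=|s_1-s_0|$ and $s_t=(1-t)s_0+ts_1$. Let $M(x,y)$ be the set of positions at time $s_t$ of the minimizers from $(s_0,x)$ to $(s_1,y)$. The \emph{label} of a real displacement is that of the free curves which realize it between $s_0$ and $s_1$. We transport walls and cells to displacements in this way. Let $\cW_i$ be the union of the walls of index $i$, seen as a set of displacements.

\begin{lem}\label{mid}
There is a unique regular extremal from $(s_0,x)$ to $(s_1,y)$, and it is minimizing. Its position $\Phi(x,y)$ at time $s_t$ has the following properties, where $\phi$ is a $\Delta$-Lipschitz function and the two coordinates can be exchanged.
\begin{enumerate}
\item If $d\notin\cW_2$, then $|\Phi_2-(1-t)x_2-ty_2-t\phi(d)|\le2t\Delta\,|y_2-x_2-d|$.
\item If $y$ and $x_2$ are fixed and $y_2-x_2\notin\cW_2$, then $x_1\mapsto\Phi_1$ has slopes in $[1-\frac32t,1]$.
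\item Suppose that $x_2,y_2$ are joined by a free curve with $(\eta,v)\in E_W$, where $W$ has index $2$, and that $y_1-x_1$ is in a cell of $W$, at distance at least $4\rho$ from its ends. Then
\[\Phi_i=(1-t)x_i+ty_i+t\phi(y_i-x_i)\quad(i=1,2),\]
and $\Phi(x,y)+(h,0)\in M(x,y)$ for $|h|\le t\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The labels of $y_1-x_1$ and $y_2-x_2$ determine the active wall, if there is one. The coordinate of the other index is free, hence determined. The remaining coordinate solves a two-point problem for $\ddot x=g(v_W)+f(s,x,\dot x)$, with $f$ as small as in (S3), and this has a unique solution. Limits of minimizers of $L^n$ are regular minimizers, so this extremal is minimizing.

For a free coordinate with label $u$ we have $\Phi_i=(1-t)x_i+ty_i+t\phi(y_i-x_i)$, where $\phi=-\frac12(1-t)\Delta^2g(u)$. If a wall of index $i$ and level $j$ is active, there is an error of at most $t\Delta^2\vartheta^{4j}\eps\le t\Delta\dist(y_i-x_i,\R\setminus\cW_i)$. This proves (1). In (2) the curve $x_2$ is free and fixed. By (S3), the error in $\Phi_1$ is then an $O(t\Delta)$-Lipschitz function of $x_1$, and (2) follows.

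In (3) both coordinates are free. Along the curve $x_2$, the Lagrangian of $x_1$ is $L_1-T_j$. On the cell this is a constant multiple of $\dot x_1$ plus a function of $s$. So the action does not change if we modify $\dot x_1$ by one constant before $s_t$ and by a compensating constant after $s_t$, as long as the label stays in the cell. This allows every $|h|\le t\rho$.
\end{proof}

\subsection{Infinitesimal volume distortion}
Let $\Gamma$ be the set of $(x,y)\in\R^2\times\R^2$ such that $y_1-x_1$ and $y_2-x_2$ both have their label in $D$. Let $M_t'(A,B)\subset X$ be the set of midpoints which satisfy the first bound in \eqref{dev}.

\begin{prop}\label{dist}
For nonempty compact sets $A,B\subset\R^2$,
\begin{equation}\label{c2}
|\Phi(A,B)|\ge(1-Ct\Delta^2)\,\beta(|A|,|B|).
\end{equation}
If they have positive area, there is a coupling $\pi$ of their uniform probabilities such that
\begin{equation}\label{s2}
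\log|\Phi(A,B)|\ge\log\beta_\infty(|A|,|B|)-\tfrac{t(1-t)}2\Delta^2\big(\tfrac12+C\vartheta-\tfrac14\pi(\Gamma^c)\big).
\end{equation}
Similarly, for compact $A,B\subset X$ and $t\in(0,1)$, with $\pi$ a coupling of the normalized restrictions of $\m$,
\begin{align}
\m(M'_t(A,B))&\ge(1-C\kappa\,t(1-t)\Theta^2)\,\beta(\m(A),\m(B)),\label{c4}\\
\log\m(M'_t(A,B))&\ge\log\beta_\infty(\m(A),\m(B))-\tfrac{t(1-t)}2\Big(C\Theta^2+\kappa\int\sigma(y-x)^2d\pi\Big).\label{s4}
\end{align}
\end{prop}

\begin{proof}
We apply Proposition \ref{jac} to $L^n$ and $F^n$ and let $n\to\infty$. The upper limit of the midpoint sets consists of regular midpoints, and the couplings converge along a subsequence. So we only have to estimate $\cQ$ and $b$.

For $L^n$, the system $\ddot x=f(s,x,\dot x)$ is triangular. A free coordinate with label $u$ contributes the diagonal entry $(g^n)'(u)/(1+s(g^n)'(u))$ to $f_v$, and $0$ to $f_x$. The coordinate of an active wall contributes entries of size at most $\vartheta$, by (S3). Hence, in the time $s$, we have $|b|\le C$ and $\cQ\le\frac12+C\vartheta$. If the endpoints are at a fixed positive distance from $\Gamma$, then $\cQ\le\frac14+C\vartheta$ for large $n$. This proves \eqref{c2} and \eqref{s2}.

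For $F^n$ only the caps matter. Write $\ddot y=f(s,y,\dot y)$ for $y=(x,z)$ as a function of $s$. Away from the perturbations, $f_y=0$ and $f_v=\cH_{sPP}\cH_{PP}^{-1}$. We have $0\le\partial_sH_i''\le2H_i''$, so $-C\cH_{PP}\le\cH_{sPP}\le C\cH_{PP}$, and $f_v$ has bounded real eigenvalues. In the situation of \eqref{cH} the system is block triangular. The block of $x_1$ is as above. The block of $(x_2,z)$ is small by (S3), because without the perturbation the accelerations of $x_2$ and $z$ do not depend on $(x_2,\dot x_2,\dot z)$. So $\tr f_y$, $\tr f_v$ and $\tr f_v^2$ are always bounded.

With constant speed, the geodesic equation becomes $\ddot\gamma=(0,\dot s^2f)+\lambda\dot\gamma$. Here $\lambda=-\dot s\,l'/l$, and $l(s)$ is the length element. Since $l$ is affine with bounded slope, $\lambda=O(d)$ and $\dot\lambda=O(d^2)$ on a geodesic of length $d$. Using that $\lambda$ is $1$-homogeneous in the velocity, one finds for the Lebesgue measure
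\[
\cQ=\dot s^2\big(\tr f_y+\tfrac14\tr f_v^2\big)+\dot\lambda+\tfrac12\lambda\dot s\tr f_v+\tfrac34\lambda^2,\qquad 2b=\dot s\tr f_v+5\lambda .
\]
Thus $\cQ$ and $b^2$ are $O(d^2)$. Since $\kappa r\le1$, the weight adds $\kappa\,\sigma(\gamma_1-\gamma_0)^2+O(d^2)$ to $\cQ$ and $O(d)$ to $b$.
\end{proof}

\subsection{Almost extremal sets}
In this subsection $t\in(0,\frac12]$, and $M(x,y)$ is any set-valued map with closed graph between subsets of $\R^n$. The spaces of the points $x$, of the points $y$ and of the midpoints carry absolutely continuous measures, all denoted by $|\cdot|$. We assume that, for all nonempty compact sets,
\begin{equation}\label{A}
|M(A,B)|\ge(1-\delta t)\,\beta(|A|,|B|).
\end{equation}
In particular, $|M(A,\{y\})|\ge(1-11t)|A|$ if $\delta\le1$. We write $\mathsf B_\rho$ for the closed ball of radius $\rho$ centered at $0$.

\begin{lem}\label{confine}
There are absolute constants $\theta_0,\delta_0,R>0$ with the following property. Assume \eqref{A} with $\delta=\delta_0$, and
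\begin{equation}\label{B}
|w-(1-t)x-ty|\le t(1+|x|+|y|)/100\qquad\text{for }w\in M(x,y).
\end{equation}
Let $A,B$ be compact sets of positive measure, each with at most a fraction $\theta_0$ of its measure outside $\mathsf B_1$. Suppose $|M(A,B)|\le\Lambda\beta_\infty(|A|,|B|)$ with $\Lambda\le1+\delta_0t$. Then $B\subset\mathsf B_R$, and for some $\rho\in[1,R]$ the set $A'=A\cap\mathsf B_\rho$ satisfies $|M(A',B)|\le\Lambda\beta_\infty(|A'|,|B|)$.
\end{lem}

\begin{proof}
Normalize $|A|=1$. By \eqref{A} and \eqref{means}, $|B|$ is close to $1$ and $\Lambda|B|^t\le1+t$.

Suppose that $y\in B$ and $l=|y|\ge R_0$, where $R_0$ is large. If $t\ge1/80$, the sets $M(A\cap\mathsf B_1,B\cap\mathsf B_1)$ and $M(A\cap\mathsf B_1,\{y\})$ are disjoint. Their measures add up to at least $(1-\delta_0)(1-\theta_0)(|B|^t+2^{-10})$, which is too large.

If $t<1/80$, let $e=y/l$, $h=\min\{tl/2,1\}$ and $y_0\in B\cap\mathsf B_1$. By averaging, there are $a\in[-2,1]$ and $\rho\in[l,2l]$ with
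\[
|A\cap\mathsf B_1\cap\{a\le e\cdot x\le a+h\}|\ge h/4\ge20t,\qquad|A\cap\{\rho<|x|<\rho+4tl\}|\le4t.
\]
Pair $A\cap\mathsf B_\rho\cap\{e\cdot x\ge a\}$ with $y$. Pair $A\cap\mathsf B_\rho\cap\{e\cdot x\le a+h\}$ and $A\cap\{|x|\ge\rho+4tl\}$ with $y_0$. By \eqref{B} the three midpoint sets are disjoint. So $|M(A,B)|\ge(1-11t)(1+16t)>1+t$, a contradiction. Hence $B\subset\mathsf B_{R_0}$.

Now let $\rho_k=R_0(1+6t)^k$, $A_k=A\cap\{|x|\ge\rho_k\}$ and $m_k=|A_k|\le\theta_0$. By \eqref{B}, $M(A\cap\mathsf B_{\rho_k},B)$ is disjoint from $M(A_{k+1},B)$. If $|M(A_{k+1},B)|\ge(1+t)m_k$, then $\rho=\rho_k$ works, because removing $A_k$ lowers $\Lambda\beta_\infty$ by at most $(1+t)m_k$. If $m_{k+1}=0$, then $\rho=\rho_{k+1}$ works. Otherwise \eqref{A} gives $m_{k+1}^{1/10}\le m_k^{1/10}-t/2$, provided $\theta_0$ is small. This can happen at most $2/t$ times, so $R=4e^{12}R_0$ suffices.
\end{proof}

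In the next lemma, and in the proofs by contradiction below, all the data (including $t$) depend on an index tending to infinity, which we omit. We pass to subsequences freely.

\begin{lem}\label{rigid}
Assume that \eqref{A} holds with $\delta\to0$, that $A,B$ are compact sets of positive measure in a fixed ball, and that $w=(1-t)x+ty+o(t)$ uniformly for $w\in M(x,y)$. Suppose $|M(A,B)|\le(1+o(t))\beta_\infty(|A|,|B|)$. Then $|B|/|A|\to1$, and the normalized measures of $A$ and $B$ converge weakly to a measure $\nu$ and to a translate of $\nu$.

Moreover, the image of $\nu$ under a nonzero linear function $\ell$ is either a Dirac mass or has the following properties. It has no atoms, its support is an interval $I$, and the middle third of $I$ has mass at least an absolute constant $c>0$. Also $|A\cap\{a\le\ell\le a+t\}|=O(t)|A|$, locally uniformly for $a$ in the interior of $I$.
\end{lem}

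\begin{proof}
The first claim follows from \eqref{A} and \eqref{means}. For $u\in(0,1)$, let $Q_0(u)$ be the least $a$ with $|A\cap\{\ell\le a\}|=u^{10}|A|$, and define $Q_1$ in the same way from $B$. Let $\bar t=t/(1-t)$, let $u$ range in a compact subset of $(0,1)$, and let $\gamma$ be small, of either sign. Consider the two pairs
\[
\big(A\cap\{\ell\le Q_0(u-\bar t\gamma)\},\,B\cap\{\ell\le Q_1(u+\gamma+\gamma')\}\big),\qquad
\big(A\cap\{\ell\ge Q_0(u)\},\,B\cap\{\ell\ge Q_1(u)\}\big).
\]
By \eqref{A}, the measures of their midpoint sets add up to at least
\[\big((u+t\gamma')^{10}+1-u^{10}-o(t)\big)|A|.\]
This exceeds $|M(A,B)|$ if $\gamma'>0$ tends to $0$ slowly enough. So the two midpoint sets intersect, and therefore
\begin{equation}\label{quant}
Q_1(u+\gamma+o(1))-Q_1(u)\ge\frac{Q_0(u)-Q_0(u-\bar t\gamma)}{\bar t}-o(1).
\end{equation}
The functions $Q_i$ are monotone and bounded, so we may pass to the limit in the sense of distributions. If $\bar t\to0$, the right side becomes $\gamma Q_0'$. Mollify the limit inequality and expand it in $\gamma$. The first order gives $Q_0'=Q_1'$, and the second order gives $Q_0''\ge0$.

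Hence the two limit laws of $\ell$ differ by a translation, which is the difference of their means. As $\ell$ is arbitrary, the limit measures are translates by the Cram\'er--Wold theorem.

The convexity of $Q_0$ shows that the support is an interval $I$, that only its left endpoint can be an atom, and that the distribution function $\mathcal F$ has $\mathcal F^{1/10}$ concave on $I$. The same argument for $-\ell$ excludes atoms unless $I$ is a point, and shows that $(1-\mathcal F)^{1/10}$ is concave. By the first concavity, if the middle third had small mass, so would the right third. By the second, these two thirds together have mass at least $(2/3)^{10}$.

Finally, the limit of $Q_1$ is strictly increasing. So \eqref{quant} with a fixed $\gamma<0$ gives $Q_0(u+\bar t|\gamma|)-Q_0(u)\ge c'\bar t$, with $c'>0$ locally uniform in $u$. This is the last claim.
\end{proof}

\subsection{Control for the measure of the midpoints}
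We return to the planar Lagrangian $L$.

\begin{prop}\label{plane}
For every $R'\ge1$ there is $k<\frac12$ such that the following holds for every $\eps$ small enough for the construction and all sufficiently small $\vartheta$. Let $A,B\subset\R^2$ be compact sets of positive area with $|y-x|\le R'\eps\Delta$ on $A\times B$, and let $\Delta\le\lambda\le1$. Then
\[
(1-\lambda)|\Phi(A,B)|+\lambda|M(A,B)|\ge e^{-kt(1-t)\Delta^2/2}\,\beta_\infty(|A|,|B|).
\]
\end{prop}

\begin{proof}
Let $\theta=\min\{\theta_0/4,1/(10R')\}$ and $k=\frac12-\frac\theta8$. If the coupling in \eqref{s2} has $\pi(\Gamma^c)\ge\theta$, we are done. Otherwise we claim that
\begin{equation}\label{gain}
|M(A,B)|\ge(1+\delta t)\,\beta_\infty(|A|,|B|)
\end{equation}
for some $\delta>0$ and all small $\vartheta$. With \eqref{c2} and $\Delta\le2\vartheta$, this proves the proposition. Suppose that the claim is false. Then there is a sequence with $\vartheta\to0$, $\pi(\Gamma^c)<\theta$ and $|M(A,B)|\le(1+o(t))\beta_\infty(|A|,|B|)$.

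\smallskip\noindent\emph{Step 1: normalization.}
For each coordinate, consider the intervals between the quantiles $\theta$ and $1-\theta$ of $A$ and of $B$. Rescale that coordinate so that the longer interval has length $1$. Then translate $A$ and $B$ separately, so that these intervals are centered at $0$. Displacements, walls and cells are expressed in the new coordinates.

Since $9\theta<1$, some pair in $\Gamma$ has both points in $\mathsf B_1$. Apply Lemma \ref{mid}(1) to its displacement. After translating the space of midpoints, we get
\[|\Phi-(1-t)x-ty|\le Ct\Delta(1+|x|+|y|).\]
By (W2), $\cW_1$ and $\cW_2$ have measure $o(1)$ in bounded sets, and every wall meeting a bounded set has length $o(1)$.

Let $M^*$ consist of the midpoints satisfying \eqref{B}. It contains every midpoint within distance $t/200$ of $\Phi$. Lemma \ref{confine} for $M^*$ gives a bounded set $A'\subset A$, and Lemma \ref{rigid} for $\Phi$ applies to $(A',B)$. Both $|A'|/|B|$ and $|A|/|B|$ tend to $1$, the latter by \eqref{c2} and \eqref{means}. We rename $A'$ as $A$, so that
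\begin{equation}\label{tight}
|M^*(A,B)|\le(1+o(t))|A|.
\end{equation}
Translate again so that both barycenters are at $0$. The normalized measures of $A$ and $B$ then have the same limit $\nu$. By our normalization, neither coordinate marginal of $\nu$ is a Dirac mass, so neither has atoms.

\smallskip\noindent\emph{Step 2: choice of a wall.}
For $j\ge-1$, let $\rho_j$ be the distance from the displacement $0$ to the union of the walls of level at most $j$ with the parity of $j$ and of the labels $|u|\ge\eps$. In the original coordinates, each component of the mean displacement is at most $\eps\Delta/2$ in absolute value, because $\pi(\Gamma^c)<\theta$. Also $A$ and $B$ have diameter at most $2R'\eps\Delta$ there. Hence $\rho_{-1},\rho_0\ge1/(5R')$.

By (W1), $\rho_j\to0$ as $j\to\infty$, and $\rho_j<\rho_{j-2}\le1$ implies $\rho_{j+2}\le C\vartheta^2$. So the numbers $\rho_j$ take at most four values in $(C\vartheta^2,1]$. Along a subsequence, there is $c_1>0$ such that each $\rho_j$ is either at least $c_1$ or uniformly $o(1)$. Take the least $j$ of the second kind. By symmetry, assume that it has index $2$. We have found a wall $W$ of index $2$ such that
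\begin{equation}\label{wall}
W\subset[-o(1),o(1)],\qquad(-c_1,c_1)\text{ is contained in a cell of }W.
\end{equation}

\smallskip\noindent\emph{Step 3: reduction to the right tip.}
Let $R_1$ be a large absolute constant, to be fixed in Step 5, and let $\omega>0$ be small in terms of $R_1$, $c_1$ and $\nu$. Let $e$ be the maximum of $x_1$ on the support of $\nu$. Only a fraction $o(1)$ of $A$ has $x_1\ge e+\omega/2$. By averaging, there is $e'\in[e+\omega/2,e+\omega]$ with $|A\cap\{e'<x_1<e'+t\}|=o(t)|A|$. With $\omega'\to0$ slowly, put
\begin{gather*}
A_0=A\cap\{x_1\le e-\omega\},\quad A_1=A\cap\{e-\omega\le x_1\le e'\},\quad A_2=A\cap\{x_1\ge e'+t\},\\
B_0=B\cap\{y_1\le e-\omega\},\qquad B_1=B\cap\{e-\omega+\omega'\le y_1\le e+\omega\}.
\end{gather*}
Let $M^+$ be the set of midpoints of the form $\Phi(x,y)+(h,0)$, with $x\in A_1$, $y\in B_1$ and $0\le h\le t/200$. For any $y\in B_1$, the sets $\Phi(A_0,B_0)$, $M^+$ and $\Phi(A_2,\{y\})$ are disjoint subsets of $M^*(A,B)$. By \eqref{c2}, the first has measure at least $|A_0|-o(t)|A|$, and the last at least $|A_2|-o(t)|A|$. So \eqref{tight} gives $|M^+|\le(1+o(t))|A_1|$.

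From now on we write $A,B$ for $A_1,B_1$. Lemma \ref{rigid} applies to this pair too. Its two limit measures coincide, and their vertical marginal has no atoms. We make an affine change of the vertical coordinate, so that this marginal has support $[0,3]$, and we divide the horizontal coordinate by $2\omega$. Then $A$ and $B$ have width at most $1$, and
\begin{equation}\label{tip}
|M^+|\le(1+o(t))|A|.
\end{equation}
By \eqref{wall}, if $\omega$ is small, Lemma \ref{mid}(3) applies with $\rho=R_1$ to all pairs in $A\times B$ whose heights are joined by a free curve in $E_W$. The resulting midpoints with $0\le h\le tR_1$ belong to $M^+$.

\smallskip\noindent\emph{Step 4: the rows of $B$.}
Let $S'$ be the projection of $B$ on the vertical axis. We show that
\begin{equation}\label{full}
|[0,3]\setminus S'|\to0.
\end{equation}
If not, for some $\zeta>0$ there are finitely many components $(y_k,y_k')$ of $\R\setminus S'$ in $[\zeta,3-\zeta]$, listed in increasing order, whose lengths $l_k$ add up to at least $\zeta$. Let $\alpha,\alpha'$ be the normalized vertical marginals of $A,B$. Fix a small $b_0>0$, let $b$ be uniform in $[0,b_0]$, and choose $x_k$ with $\alpha(-\infty,x_k]=\alpha'(-\infty,y_k]+b$. The law of $x_k$ is at most $\alpha/b_0$. Call $k$ \emph{good} if
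\[
[y_k,y_k']-x_k\not\subset\cW_2\qquad\text{and}\qquad\alpha[x_k,x_k+tl_k/2]\ge b_0tl_k/32.
\]
For each fixed $x$, the intervals $[y_k,y_k']$ contained in $x+\cW_2$ have total length $o(1)$. So the expected total length of those violating the first condition is $o(1)$. A covering by intervals of length $h\le1$ shows that $\alpha\{x\in[0,3]:\alpha[x,x+h]<ah\}\le4a$. So the second condition fails with probability at most $\frac14$. Hence, for some $b$, the good intervals have total length at least $\zeta/2$. We keep only those, and renumber them.

Pair $A\cap\{x_k\le\text{height}\le x_{k+1}+tl_{k+1}/2\}$ with $B\cap\{y_k'\le\text{height}\le y_{k+1}\}$, omitting the missing bound in the first and in the last pair. Apply Lemma \ref{mid}(1) with some $d\in([y_k,y_k']-x_k)\setminus\cW_2$. It shows that the images under $\Phi$ of the two pairs adjacent to the $k$-th interval are separated by a horizontal strip of height at least $tl_k(\frac12-6\Delta)$. So all the images are disjoint.

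Without the overlaps of height $tl_k/2$, the two members of each pair have equal normalized measure, except in the first and the last pair. There the differences are $b$ and $-b$, and their effects on $\beta$ cancel to first order. By superadditivity, each overlap adds at least $2^{-10}$ times its measure. So \eqref{c2} yields
\[
|\Phi(A,B)|/|A|\ge1-o(t)-C_\zeta tb_0^2+2^{-16}\zeta tb_0.
\]
For small $b_0$ this contradicts \eqref{tip}.

\smallskip\noindent\emph{Step 5: the exceptional rows.}
In this step $x,y,w$ denote heights. Let $a(x)\le1$ and $h(w)$ be the lengths of the rows of $A$ and of $M^+$. Put $Z(x,y)=(1-t)x+ty+t\phi(y-x)$. In the present coordinates, $\phi$ is $o(1)$-Lipschitz and $\phi(0)=o(1)$. Call $(x,y)$ \emph{admissible} if $y\in S'$ and $y-x\notin\cW_2$.

Let $\hat y\in B$ have height $y$, and let $N=\Phi(A,\{\hat y\})$. By \eqref{c2} and \eqref{tip}, $|M^+\setminus N|\le12t|A|$. If $(x,y)$ is admissible, Lemma \ref{mid}(1) shows that the row of $N$ at height $Z(x,y)$ is the image of the row of $A$ at height $x$. Its length is estimated by Lemma \ref{mid}(2). Therefore
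\begin{gather}
h(Z(x,y))\ge(1-\tfrac32t)\,a(x)\qquad\text{for admissible }(x,y),\label{low}\\
\int_{\{x:\,(x,y)\text{ admissible}\}}\big(h(Z(x,y))-a(x)\big)_+dx\le Ct|A|\qquad\text{for }y\in S'.\label{up}
\end{gather}

Let $S=\{x\in[1,2]:a(x)>0\}$. Since $a\le1$, Lemma \ref{rigid} gives $|S|\ge c|A|$ with $c$ absolute. We also claim that $|S|$ stays bounded away from $0$. Fix $x\in[1,2]$ and let $J=Z(x,[1,2])$, an interval of length about $t$. By \eqref{full} and \eqref{low}, $\int_Jh\ge ct\,a(x)$. On the other hand, the part $A^\circ$ of $A$ outside a strip of height $O(t)$ around $x$ is sent by $\Phi(\cdot,\hat y)$ to heights outside $J$. By the last claim of Lemma \ref{rigid}, $|A\setminus A^\circ|=O(t)|A|$. So
\[\textstyle\int_Jh\le|M^+|-(1-11t)|A^\circ|=O(t)|A|.\]
Thus $a=O(|A|)$ on $[1,2]$, and the claim follows.

Rescale the measure of Lemma \ref{fractal} to $E_W$, and regard it as a measure on free curves. Let $x,y,w$ be their heights at the times $s_0,s_1,s_t$, and condition on $x\in[1,2]$. We obtain random variables with densities at most $4$, and $x$ has density at least $\frac14$ on $[1,2]$. Moreover $w=Z(x,y)$, and $y-x=o(1)$ by \eqref{wall}.

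With probability at least $|S|/4-o(1)$, we have $x\in S$ and $y\in S'$. In that case, join the row of $A$ at height $x$ to one point of $B$ at height $y$. By Lemma \ref{mid}(3), the row of $M^+$ at height $w$ contains its image under $\Phi$ and a segment of length $tR_1$ attached to the right end of that image. So
\begin{equation}\label{big}
h(w)\ge a(x)-2t+tR_1 .
\end{equation}

To bound $h(w)$ from above, take $y_1,y_3$ uniform in $[1,2]$, independent of each other and of $(x,y)$. Define $x'$ and $y_2$ by
\[
Z(x',y_1)=w,\qquad Z(x',y_2)=Z(x,y_3).
\]
Then $y_2=y_1+y_3-y+o(1)$ lies within $o(1)$ of $[0,3]$. The pairs $(x',y_1)$ and $(x,y_3)$ have densities bounded by an absolute constant, and so has $y_2$ conditionally on $(x,y,y_1)$. By \eqref{full}, the three pairs $(x',y_1)$, $(x',y_2)$, $(x,y_3)$ are admissible with probability $1-o(1)$. Apply \eqref{up} with Markov's inequality to the first and the third pair, and \eqref{low} to the second. Outside an event of probability $C|A|/R_1+o(1)$, we get
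\[
h(w)\le a(x')+\tfrac14tR_1\le h(Z(x,y_3))+2t+\tfrac14tR_1\le a(x)+2t+\tfrac12tR_1 .
\]
For $R_1>8$ this is incompatible with \eqref{big}. Hence $|S|/4\le C|S|/R_1+o(1)$, with $C$ absolute. This is false for large $R_1$, and \eqref{gain} is proved.
\end{proof}

By reversing time, Proposition \ref{plane} holds for all $t\in(0,1)$.

\subsection{Proof of the main result}

\begin{prop}\label{mult}
There are $k_1<\frac12$ and a choice of $\eps,\vartheta,\kappa$ such that, for all small $r$, all compact $A,B\subset X$ and all $t\in(0,1)$,
\[
\m(M_t(A,B))\ge\Lambda\,\beta_\infty(\m(A),\m(B)),\qquad\Lambda=e^{-(\kappa+k_1)t(1-t)\Theta^2/2}.
\]
\end{prop}

\begin{proof}
Step 1 below produces a constant $R'$ which does not depend on the parameters. Let $k$ be given by Proposition \ref{plane}, and fix a positive $k_1\in(k,\frac12)$. Choose $\eps$ so small that $k(1+R'\eps)^2<k_1$ and that $R'\eps$ is much smaller than the cone in \eqref{lift}. Then choose $\vartheta$ as in Proposition \ref{plane}, and $\kappa\ge C/\eps^2$ with $C$ large. Suppose that the inequality fails along a sequence with $r\to0$. By reversibility we may assume $t\le\frac12$.

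\smallskip\noindent\emph{Step 1: reduction to a narrow cone.}
Dilate by $1/\Theta$ around a point of $A$. By \eqref{c4}, Lemma \ref{rigid} applies to $M'_t$. The limit measures are $\nu$ and its translate by some vector $v$. By \eqref{s4}, they have a coupling $\pi$ with $\int\sigma(y-x)^2d\pi\ge1-C/\kappa$.

The norm $F$ at the origin satisfies $F(y-x)\le1$ on the product of the two supports. If $l$ is the length of the support of $\sigma_\#\nu$, this gives $|\sigma(v)|+l\le1$. With probability at least $c$, $\sigma(x)$ lies in the middle third of that support, and then $|\sigma(y-x)|\le1-l/3$. Hence $l\le C/\kappa$ and $|\sigma(v)|\ge1-C/\kappa$. By \eqref{convex}, $|y-x\mp e_0|\le C\eps$ on the product of the supports, for one choice of sign.

Now center $A$ and $B$ at points of these supports and dilate by $1/(C'\eps)$, with $C'$ a large constant. Only a fraction $o(1)$ of each set is outside $\mathsf B_1$, and \eqref{B} holds for all midpoints by \eqref{dev}. Lemma \ref{confine} gives a compact $A'\subset A$ of positive measure such that
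\begin{equation}\label{fail}
\m(M_t(A',B))\le\Lambda\,\beta_\infty(\m(A'),\m(B)).
\end{equation}
In the original coordinates, any $(s_0,x,z)\in A'$ and $(s_1,y,z')\in B$ satisfy
\[
|(y-x,z'-z)|\le R'\eps\Delta,\qquad0<\Delta=|s_1-s_0|\le(1+R'\eps)\Theta,
\]
where $R'$ depends only on $R$ and $C'$.

\smallskip\noindent\emph{Step 2: integration of the planar inequality.}
The velocity of a geodesic oscillates by $O(\eps+r)$ times its length. So the geodesics between such points stay in the cone where \eqref{lift} holds, up to reversal. The function $\Psi$ is increasing and convex near $0$. By Jensen's inequality, every minimizer of $L$ from $(s_0,x)$ to $(s_1,y)$ lifts to a geodesic, by requiring that $\dot z+L$ be constant. On this geodesic $s$ is affine. The last coordinate of its midpoint is $(1-t)z+tz'$ plus a number depending only on the planar minimizer.

Let $f_0,f_1,f$ be the integrals in $z$ of the density of $\m$ over the fibers of $A'$, $B$ and $M_t(A',B)$. We use \eqref{dev}, the bound $|\sigma|\le Cr$ on $X$, and $|\sigma(\gamma_1-\gamma_0)|\le\Theta$. The Pr\'ekopa--Leindler inequality \cite{G} in the variable $z$ then gives
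\[
f(s_t,w)\ge\beta_\infty(f_0(s_0,x),f_1(s_1,y))\cdot\begin{cases}a_0&\text{if }w=\Phi(x,y),\\a_0a_1&\text{if }w\in M(x,y),\end{cases}
\]
where $a_0=e^{-(\kappa+C\kappa r)t(1-t)\Theta^2/2}$ and $a_1=e^{-C\kappa rt(1-t)\Theta}$. Let $\lambda=2\Theta$, and define on $\R^2$
\begin{align*}
U_i(s,u)&=e^u\,|\{f_i(s,\cdot)\ge e^u\}|,\\
U(s,u)&=e^u\big((1-\lambda)|\{f(s,\cdot)\ge a_0e^u\}|+\lambda|\{f(s,\cdot)\ge a_0a_1e^u\}|\big).
\end{align*}
The level sets of $f_0$ and $f_1$ are compact. Proposition \ref{plane} applied to them gives
\[
U\big(s_t,(1-t)u_0+tu_1\big)\ge e^{-k(1+R'\eps)^2t(1-t)\Theta^2/2}\,\beta_\infty(U_0(s_0,u_0),U_1(s_1,u_1)).
\]
We have $\int U_0=\m(A')$, $\int U_1=\m(B)$ and $\int U=\m(M_t(A',B))(1-\lambda+\lambda/a_1)/a_0$. Also $1-\lambda+\lambda/a_1\le1+C\kappa rt(1-t)\Theta^2$. The Pr\'ekopa--Leindler inequality in $\R^2$ yields
\[
\m(M_t(A',B))\ge e^{-(\kappa+k(1+R'\eps)^2+C\kappa r)t(1-t)\Theta^2/2}\,\beta_\infty(\m(A'),\m(B)).
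\]
For small $r$ this contradicts \eqref{fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix the parameters as in Proposition \ref{mult}, choose $k_1<k_2<k_3<\frac12$, and put $K=-(\kappa+k_3)$. In this proof constants may depend on $\kappa$. The space is essentially non-branching by Proposition \ref{enb}. It suffices to treat this value of $K$, since all other negative values are obtained by rescaling the distance.

\smallskip\noindent\emph{The space satisfies $\bm(K,N)$.}
Let $A,B$ be compact and not both null, and let $\ell=\log(\m(B)/\m(A))\in[-\infty,\infty]$. Let $C_1$ be large and $r$ small, so that $C_1\Theta\le1$. If $|\ell|\ge C_1\Theta$ and $N\ge20$, then \eqref{c4} and \eqref{means} give $\m(M_t(A,B))\ge\beta_N(\m(A),\m(B))$. This is stronger than \eqref{bm}.

Suppose that $|\ell|\le C_1\Theta$. For small $r$ and all $N\ge20$, a Taylor expansion gives
\[\tau^{(t)}_{K,N}(\Theta)\le t\exp\big(-(\kappa+k_2)(1-t^2)\Theta^2/(6N)\big).\]
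By \eqref{means}, the $N$-th power of the right side of \eqref{bm} is then at most
\[
\beta_\infty(\m(A),\m(B))\exp\Big(-\big(\kappa+k_2-CC_1^2/N\big)\,t(1-t)\Theta^2/2\Big).
\]
Proposition \ref{mult} now proves \eqref{bm} for all $N$ larger than some $N_0$.

\smallskip\noindent\emph{The space does not satisfy $\cd(K,\infty)$.}
For $a$ near $0$, let $u(a)=u_*+a/2$, and consider the free curves
\[c(s,a)=a+su(a)+\tfrac12s^2g(u(a)).\]
They foliate a neighborhood of the origin in the plane. The formula
\[
V_i(s,c(s,a))=\int_0^ap_i(u(a'))\,da'+\int_0^sL_i(s',\partial_sc(s',a))\,ds'
\]
defines a $C^1$ function with $\partial_xV_i=p_i(u(a))$ and $\partial_sV_i=-H_i(s,\partial_xV_i)$. Since $T_j\le0$, we have $H\le H_1+H_2$. So the differential of $V=s+z+V_1(s,x_1)+V_2(s,x_2)$ lies in the dual unit ball, and $V$ is $1$-Lipschitz near the origin.

Consider the curves $(s,c(s,a_1),c(s,a_2),z(s))$ with $u(a_1),u(a_2)\in D$ and $\dot z=-L_1-L_2$. No wall is active along them. By \eqref{lift} they have unit speed, and $V$ increases along them at unit rate. Their union has positive measure in every neighborhood of the origin.

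Let $\mu_0$ be the normalized restriction of $\m$ to a compact subset of this union, of positive measure and close to the origin. Let $\mu_t$ be obtained by following the curves for length $td$, with $d$ small. Testing against $V$ shows that $W_2(\mu_0,\mu_1)=d$. It also shows that every optimal geodesic plan consists of geodesics of length $d$ with covector $dV$. At their initial points this covector is not exceptional, so it determines the geodesic. Hence $(\mu_t)$ is the only $W_2$-geodesic from $\mu_0$ to $\mu_1$.

For almost every $a$ with $u(a)\in D$ we have $\partial_ac=j(s):=1+s/2+s^2/4$. So the transport has Jacobian $j(s+td)^2/j(s)^2$. Now $(\log j)''(0)=\frac14$, and $\dot\sigma=1-L_1-L_2$ tends to $1$ at the origin, while $\ddot\sigma$ stays bounded. Therefore
\[
\frac{d^2}{dt^2}\Ent(\mu_t)=-\big(\kappa+\tfrac12+o(1)\big)d^2
\]
as $d\to0$ and the support of $\mu_0$ shrinks to the origin. Since $k_3<\frac12$, the right side is eventually smaller than $Kd^2$ on all of $[0,1]$. Thus $\cd(K,\infty)$ fails.
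\end{proof}

\end{document}
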